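\documentclass[a4paper,10pt,twoside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minimal sections of Killing submersions]{A short proof of the existence of minimal sections in Killing submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

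\begin{document}

\begin{abstract}
Lerma and Manzano proved that if a Killing submersion over a compact surface has a global section, then it has a minimal one. Their proof uses the Meeks--Simon--Yau theorem in positive genus, and a duality with a Lorentzian existence problem in genus zero. We replace both arguments with one a priori estimate, which follows from the second derivative test and the Poincar\'e inequality. The proof does not depend on the genus, and its analytic part works in any dimension. We also recover the uniqueness and the minimizing property of these sections, and the description of compact stable surfaces with constant mean curvature, including the changes that are needed when the fibres are circles.
\end{abstract}

\maketitle

\section{Introduction}

Many of the ambient spaces studied in the theory of constant mean curvature surfaces, such as products $M\times\R$ and the simply connected homogeneous $3$-manifolds, fibre over a surface along the orbits of a Killing vector field. These fibrations $\pi:\E\to M$ are known as \emph{Killing submersions}. They were studied first for unit Killing fields~\cite{RST,Man}, and then in general by Lerma and Manzano~\cite{LM}, who described them by means of the bundle curvature $\tau$ and the length $\mu$ of the Killing field.

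The central existence result of~\cite{LM} is the solution of the Bernstein problem over a compact base~\cite[Theorem~3.6]{LM}. If $\int_M\frac{\tau}{\mu}=0$, then $\E$ contains an entire minimal graph. For fibres of infinite length, this graph minimizes area among entire graphs and, up to vertical translations, it is both the only entire graph with constant mean curvature and the only compact minimal surface in $\E$. The existence proof in~\cite{LM}, which is the only one we know of in this generality, has two cases:
\begin{itemize}
\item If $M$ has positive genus, area is minimized in an isotopy class of incompressible surfaces in a compact quotient of $\E$, by the theorem of Meeks, Simon and Yau~\cite{MSY}. The minimizer is then lifted and shown to be a graph.
\item If $M$ is a sphere, a theorem of Gerhardt provides a spacelike graph with prescribed mean curvature in a Lorentzian warped product, and a Calabi-type duality turns it into a minimal graph.
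\end{itemize}
For circle bundles with geodesic fibres there is also earlier work of Chac\'on and Johnson~\cite{CJ}, based on rectifiable currents.

Our purpose is to show that the minimal graph equation can be solved directly, with no geometric measure theory, $3$-manifold topology or Lorentzian geometry. We deform the metric to a warped product, where constant functions are solutions, and apply the continuity method. Dajczer and de Lira~\cite{DL} used this method for the Dirichlet problem for Killing graphs, and bounded the height with barriers built from the boundary. In our case there is no boundary, and the height bound is the main difficulty. We obtain it in two steps (see Proposition~\ref{prop:estimate}):
\begin{itemize}
\item The second derivative test gives $\|\nabla u\|\leq Ce^{K(\max u-u)}$ for any solution $u$. Thus the slope is controlled near the top of the graph, however high the top may be.
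\item Consequently, $u$ stays within distance $1$ of its maximum on a ball of fixed radius. As the area of the graph controls the $L^1$-norm of $u$ (normalized to have zero mean), the maximum is bounded.
\end{itemize}
The first step is a version without cut-off function of Korevaar's gradient estimate~\cite{Kor}, whose method has been adapted to Killing graphs in~\cite{DL,DLR}. The second is an elementary form of the familiar principle that a minimal surface of small area cannot be very tall. Our contribution is to observe that the two fit together, so that the gradient estimate yields the height estimate instead of requiring it. Everything else is textbook elliptic theory.

In Section~\ref{sec:Killing} we write the metric of $\E$ in a global trivialization. Section~\ref{sec:equation} contains the estimate and the full solution of the Bernstein problem (Theorem~\ref{thm:main}). In Section~\ref{sec:stability} we deduce the description of compact stable surfaces in~\cite[Theorem~4.2]{LM}. Examples~\ref{ex:torus} and~\ref{ex:double} show that both statements need an adjustment when the fibres are compact, and we prove the adjusted statements. No result of~\cite{LM} is used in the proofs; in particular, we neither need nor revisit its classification of Killing submersions. References to numbered statements of~\cite{LM} follow the arXiv version.

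\section{Killing submersions and their sections}\label{sec:Killing}

All manifolds will be connected and without boundary, and all objects will be smooth unless otherwise stated.

\begin{definition}
A Riemannian submersion $\pi:\E\to M$ from an oriented $3$-manifold onto an oriented surface $(M,g)$ is a \emph{Killing submersion} if its fibres are the orbits of a complete, nowhere vanishing Killing field $\xi$.
\end{definition}

The isometries $\phi_t$ in the flow of $\xi$ are the \emph{vertical translations}. The \emph{Killing length} and the \emph{bundle curvature} are
\[
\mu=\|\xi\|,\qquad \tau=-\mu^{-1}\langle\overline\nabla_{e_1}\xi,e_2\rangle,
\]
where $\overline\nabla$ is the Levi-Civita connection of $\E$ and $\{e_1,e_2\}$ is a positive orthonormal basis of the horizontal plane. Both are invariant under $\phi_t$, so we regard them as functions on $M$. An \emph{entire graph} is the image of a global section of $\pi$.

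We will use two classical facts about principal bundles: those with group $\R$ are trivial, and a circle bundle over a compact oriented surface is trivial if and only if the curvature form of a connection has zero integral (this integral is a non-zero multiple of the Euler number, see~\cite[Chapter~6]{Mor}).

\begin{lemma}\label{lem:bundle}
There is $\ell\geq0$ such that $\pi$ is a principal bundle with group $\R/\ell\Z$. The form $\theta=\mu^{-2}\langle\xi,\cdot\rangle$ is a connection form, and
\begin{equation}\label{eqn:curvature}
\df\theta=-\pi^*\bigl(\tfrac{2\tau}{\mu}\,\df A\bigr),
\end{equation}
where $\df A$ is the area form of $M$. If $M$ is compact, then $\pi$ has a global section if and only if $\int_M\frac{\tau}{\mu}=0$.
\end{lemma}

\begin{proof}
Suppose that $\phi_t$ fixes a point. Its differential there fixes $\xi$, and also the horizontal vectors since $\pi\circ\phi_t=\pi$. Being an isometry, $\phi_t$ is the identity. Hence all points have the same stabilizer, which is a discrete subgroup $\ell\Z\subset\R$, and flowing local sections of $\pi$ gives local trivializations.

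The form $\theta$ is invariant under $\phi_t$ and $\theta(\xi)=1$, so it is a connection form and $\df\theta(\xi,\cdot)=0$. The Killing equation gives $\df\theta(e_1,e_2)=2\mu^{-2}\langle\overline\nabla_{e_1}\xi,e_2\rangle=-2\tau/\mu$, which proves~\eqref{eqn:curvature}. If $M$ is compact and has a section, we pull~\eqref{eqn:curvature} back by the section and get $\int_M\frac{\tau}{\mu}=0$ from Stokes' theorem. The converse follows from the two facts above.
\end{proof}

The fibres have infinite length if $\ell=0$, and are circles otherwise. Given a global section $F_0$, the map $(x,t)\mapsto\phi_t(F_0(x))$ identifies $\E$ with $M\times\R/\ell\Z$. Then $\xi=\partial_t$ and $\theta=\df t-Z^\flat$, where $Z^\flat$ is the $1$-form dual to some vector field $Z$ on $M$, so the metric of $\E$ is
\begin{equation}\label{eqn:metric}
g+\mu^2(\df t-Z^\flat)^2.
\end{equation}
Sections correspond to maps $M\to\R/\ell\Z$, and those homotopic to $F_0$ correspond to the maps that lift to functions $u:M\to\R$. In particular, there is only one homotopy class of sections if $\ell=0$ or $M$ is a sphere.

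\section{The minimal graph equation}\label{sec:equation}

In this section $M$ is compact. We first work in $M\times\R$ with the metric~\eqref{eqn:metric}, for arbitrary $\mu>0$ and $Z$. The symbols $\nabla$ and $\diver$ refer to $(M,g)$. Given $u\in\mathcal C^\infty(M)$, we write
\[
Gu=\nabla u-Z,\qquad W=\sqrt{1+\mu^2\|Gu\|^2}.
\]
The graph $\Sigma=\{t=u(x)\}$ has induced metric $g+\mu^2(\df u-Z^\flat)^2$, so its area is $\mathcal A(u)=\int_MW$. The form $\df(t-u)=\theta-(Gu)^\flat$ has norm $W/\mu$, so the upward unit normal is $N=\frac{\mu}{W}\overline\nabla(t-u)$, and the \emph{angle function} is
\begin{equation}\label{eqn:angle}
\nu=\langle N,\xi\rangle=\frac{\mu}{W}>0.
\end{equation}
Let $H$ be the mean curvature of $\Sigma$. The derivative of $\mathcal A(u+\varepsilon v)$ at $\varepsilon=0$ is $\int_M\mu^2W^{-1}\langle Gu,\nabla v\rangle$. By the first variation formula, it is also equal to $-\int_\Sigma2H\nu v=-\int_M2H\mu v$. Therefore
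\begin{equation}\label{eqn:H}
2H\mu=\diver\left(\frac{\mu^2\,Gu}{W}\right).
\end{equation}
This derivation is the one in~\cite[Section~2]{DLM}. We also recall that, on any two-sided surface $\Sigma$ with constant mean curvature, the normal component $\nu=\langle N,\xi\rangle$ of a Killing field satisfies the Jacobi equation~\cite[Proposition~2.12]{BCE}
\begin{equation}\label{eqn:Jacobi}
L\nu=0,\qquad L=\Delta_\Sigma+|A|^2+\Ric(N),
\end{equation}
where $A$ is the shape operator and $\Ric$ is the ambient Ricci curvature.

\begin{lemma}\label{lem:convex}
If the graph of $u\in\mathcal C^\infty(M)$ has constant mean curvature, then it is minimal, and $\mathcal A(v)\geq\mathcal A(u)$ for all Lipschitz functions $v$, with equality only if $v-u$ is constant. In particular, two functions whose graphs have constant mean curvature differ by a constant.
\end{lemma}

\begin{proof}
Integrating~\eqref{eqn:H} gives $H=0$. Since $X\mapsto\sqrt{1+\mu^2\|X\|^2}$ is strictly convex on each tangent plane, almost everywhere we have
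\[
\sqrt{1+\mu^2\|Gv\|^2}\geq W+\Bigl\langle\frac{\mu^2\,Gu}{W},\nabla(v-u)\Bigr\rangle,
\]
with equality only where $\nabla v=\nabla u$. The last term has zero integral by~\eqref{eqn:H}.
\end{proof}

Let $\E_s$ denote $M\times\R$ with the metric obtained by replacing $Z$ with $sZ$ in~\eqref{eqn:metric}, and let $\mathcal A_s$ be its area functional. The minimal graph equation in $\E_s$ is
\begin{equation}\label{eqn:Qs}
Q_s(u):=\diver\left(\frac{\mu^2(\nabla u-sZ)}{\sqrt{1+\mu^2\|\nabla u-sZ\|^2}}\right)=0.
\end{equation}
We know the solution $u=0$ for $s=0$, and we are looking for a solution for $s=1$.

\begin{proposition}[A priori estimate]\label{prop:estimate}
There is a constant $C$, depending only on $(M,g)$, $\mu$ and $Z$, such that $|u|+\|\nabla u\|\leq C$ whenever $u\in\mathcal C^\infty(M)$ satisfies $\int_Mu=0$ and $Q_s(u)=0$ for some $s\in[-1,1]$.
\end{proposition}

\begin{proof}
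The tensors $\xi$, $\df t$, $\overline\nabla\df t$ and $\Ric$ of $\E_s$ are invariant under vertical translations and continuous in $s$. As $M\times[-1,1]$ is compact, we can fix $\Lambda\geq1$, independent of $s$, bounding their norms as well as $\|Z\|$. Since $Q_{-s}(-u)=-Q_s(u)$, we may assume that $m:=\max u=\max|u|$.

\textbf{Step 1: the slope near the top.} On the minimal graph $\Sigma\subset\E_s$, the function $u$ is the restriction of $t$. We have
\begin{equation}\label{eqn:three}
\Delta_\Sigma\nu\leq\Lambda\nu,\qquad
|\Delta_\Sigma u|\leq2\Lambda,\qquad
1\leq\Lambda\bigl(\|\nabla_\Sigma u\|+\nu\bigr).
\end{equation}
The first inequality follows from~\eqref{eqn:Jacobi}. The second holds because, by minimality, $\Delta_\Sigma u$ is the trace of $\overline\nabla\df t$ on $T\Sigma$. For the third, decompose $\xi=\xi^\top+\nu N$ to get $1=\df t(\xi)=\langle\nabla_\Sigma u,\xi^\top\rangle+\nu\,\df t(N)$.

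Set $K=12\Lambda^3$, and let $x_0$ be a minimum point of $\log\nu-Ku$. At $x_0$ we have $\nabla_\Sigma\log\nu=K\nabla_\Sigma u$ and
\[
0\leq\Delta_\Sigma(\log\nu-Ku)
=\frac{\Delta_\Sigma\nu}{\nu}-K^2\|\nabla_\Sigma u\|^2-K\Delta_\Sigma u
\leq3K\Lambda-K^2\|\nabla_\Sigma u\|^2.
\]
Thus $\|\nabla_\Sigma u\|\leq\frac1{2\Lambda}$ at $x_0$, and the third inequality in~\eqref{eqn:three} gives $\nu(x_0)\geq\frac1{2\Lambda}$. By the choice of $x_0$, it follows that $\nu e^{-Ku}\geq\frac1{2\Lambda}e^{-Km}$ everywhere. Since $\|\nabla u-sZ\|\leq1/\nu$ by~\eqref{eqn:angle}, we conclude that
\begin{equation}\label{eqn:slope}
\|\nabla u\|\leq3\Lambda e^{K(m-u)}\qquad\text{on }M.
\end{equation}

\textbf{Step 2: the height of the top.} Let $r=(3\Lambda e^K)^{-1}$. By~\eqref{eqn:slope}, $\|\nabla u\|\leq1/r$ wherever $u\geq m-1$. Along a geodesic of $M$ issuing from a maximum point $p$ of $u$, it therefore takes length at least $r$ for $u$ to drop to $m-1$. Hence $u\geq m-1$ on the ball $B(p,r)$. If $P$ is the constant in the $L^1$ Poincar\'e inequality for functions of zero mean on $M$, then
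\[
(m-1)\Area(B(p,r))\leq\int_M|u|\leq P\int_M\|\nabla u\|
\leq P\left(\frac{\mathcal A_s(u)}{\min\mu}+\int_M\|Z\|\right).
\]
Lemma~\ref{lem:convex} gives $\mathcal A_s(u)\leq\mathcal A_s(0)\leq\mathcal A_1(0)$, and the areas of the balls of radius $r$ in $M$ have a positive lower bound. Thus $m$ is bounded independently of $u$ and $s$. So is $\|\nabla u\|$, by~\eqref{eqn:slope} and $m-u\leq2m$.
\end{proof}

To pass from this estimate to a solution we use the following standard results.
\begin{enumerate}[label=(E\arabic*)]
\item \emph{H\"older estimate for the gradient}~\cite[Theorem~13.1]{GT}. Let $u$ be a $\mathcal C^2$ solution of $\sum_i\partial_i\bigl(a^i(x,Du)\bigr)=0$ in a Euclidean ball, where $a(x,p)$ is smooth and $D_pa$ is positive definite. Then $u$ is bounded in $\mathcal C^{1,\beta}$ on any smaller concentric ball. The exponent $\beta\in(0,1)$ and the bound depend only on the balls, on a bound $R$ for $\|u\|_{\mathcal C^1}$, and on the ellipticity constant and the $\mathcal C^1$-norm of $a$ on $\{|p|\leq R\}$.
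\item \emph{Schauder theory}~\cite[Chapter~6]{GT}. For a uniformly elliptic linear equation on $M$, bounds for the coefficients and the right-hand side in $\mathcal C^{\beta}$ and for the solution in $\mathcal C^0$ give a bound for the solution in $\mathcal C^{2,\beta}$. If the data are $\mathcal C^{k,\beta}$, then $\mathcal C^2$ solutions are $\mathcal C^{k+2,\beta}$. If $B$ is a smooth field of positive definite symmetric endomorphisms of $TM$, then $v\mapsto\diver(B\nabla v)$ is an isomorphism between the subspaces of $\mathcal C^{2,\beta}(M)$ and $\mathcal C^{\beta}(M)$ of functions of zero mean.
\end{enumerate}

\begin{theorem}[Bernstein problem]\label{thm:main}
Let $\pi:\E\to M$ be a Killing submersion with $M$ compact and $\int_M\frac{\tau}{\mu}=0$. Then $\pi$ has global sections, and each homotopy class of sections contains an entire minimal graph $\Sigma$. Moreover:
\begin{enumerate}
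\item The vertical translates of $\Sigma$ are the only entire graphs with constant mean curvature in its class, and the only area minimizers among the Lipschitz sections in its class.
\item If the fibres have infinite length, there is only one class, and the image of any compact minimal surface immersed in $\E$ is a vertical translate of $\Sigma$.
\item If the fibres are compact, the class can be chosen so that $\Sigma$ minimizes area among all Lipschitz sections.
\end{enumerate}
\end{theorem}

\begin{proof}
Sections exist by Lemma~\ref{lem:bundle}. Take a smooth section $F_0$ in the given class and write the metric as in~\eqref{eqn:metric}. The class consists of the graphs of real functions, so we have to solve $Q_1(u)=0$.

Let $\mathcal X^k$ be the space of functions of zero mean in $\mathcal C^{k,1/2}(M)$. The map $(s,u)\mapsto Q_s(u)$ is of class $\mathcal C^1$ from $\R\times\mathcal X^2$ to $\mathcal X^0$. Its derivative with respect to $u$ is $v\mapsto\diver(B\nabla v)$, where
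\[
B=\frac{\mu^2}{W}\Bigl(\mathrm{Id}-\frac{\mu^2}{W^2}\,Gu\otimes Gu\Bigr)
\]
and $Gu$ and $W$ are computed in $\E_s$. The eigenvalues of $B$ are $\mu^2/W$ and $\mu^2/W^3$, so~\eqref{eqn:Qs} is elliptic, and its solutions in $\mathcal X^2$ are smooth by (E2). Let $S$ be the set of $s\in[0,1]$ for which there is such a solution. We have $0\in S$, and $S$ is open in $[0,1]$ by (E2) and the implicit function theorem.

By Proposition~\ref{prop:estimate}, all these solutions lie in a bounded subset of $\mathcal C^1(M)$, on which~\eqref{eqn:Qs} is uniformly elliptic. Applying (E1) in finitely many charts bounds them in $\mathcal C^{1,\beta}(M)$. Once the divergence is expanded, \eqref{eqn:Qs} is a linear equation for $u$ whose data are smooth functions of $(s,x,\nabla u)$. Hence (E2) bounds the solutions in $\mathcal C^{2,\beta}(M)$, and then in $\mathcal C^{2,3/4}(M)$. By the Arzel\`a--Ascoli theorem, $S$ is closed. Thus $1\in S$, and we obtain an entire minimal graph $\Sigma=\{t=u(x)\}$.

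Item (1) is Lemma~\ref{lem:convex}. For item (2), let $c$ be the maximum of $t-u$ on a compact immersed minimal surface $\Sigma'$. At any point where $c$ is attained, $\Sigma'$ touches the minimal surface $\phi_c(\Sigma)$ from one side, so they agree near that point by the strong maximum principle. Hence $t-u=c$ on an open and closed subset of $\Sigma'$, that is, on all of $\Sigma'$. The image of $\Sigma'$ is then open and closed in $\phi_c(\Sigma)$, so it is equal to $\phi_c(\Sigma)$.

For item (3), note that the section given by a smooth map $f:M\to\R/\ell\Z$ has area at least $(\min\mu)\int_M\|\df f-Z^\flat\|$. An area bound therefore bounds $\int_M\df f\wedge\eta$ for each fixed closed $1$-form $\eta$, and so confines $[\df f]$ to a bounded subset of $H^1(M;\R)$ by Poincar\'e duality. Since $[\df f]$ lies in the lattice of classes with periods in $\ell\Z$ and determines the homotopy class of $f$, only finitely many homotopy classes meet any given area bound. Hence one of the minimal sections has least area among them, and item (1) completes the proof.
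\end{proof}

For fibres of infinite length, which is the standing assumption in~\cite[Section~3]{LM}, Theorem~\ref{thm:main} is precisely~\cite[Theorem~3.6]{LM}. For compact fibres, uniqueness can only hold within a homotopy class.

\begin{example}\label{ex:torus}
Consider the projection $(x,y,t)\mapsto(x,y)$ from the flat torus $\R^3/\Z^3$ to $\R^2/\Z^2$. The sections $t=jx+ky$, with $j,k\in\Z$, are all totally geodesic, and no two of them differ by a vertical translation.
\end{example}

\begin{remark}
Let $\rho>0$ be a function and $X$ a vector field on $M$. The functional $\int_M\sqrt{\rho^2+\|\nabla u+X\|^2}$, considered in the introduction of~\cite{LM}, is the area of graphs for the metric $\rho g+\rho^{-1}(\df t+X^\flat)^2$. By Theorem~\ref{thm:main}, it has a smooth minimizer among Lipschitz functions, unique up to an additive constant.
\end{remark}

\begin{remark}
The solution of~\eqref{eqn:Qs} does not rely on $M$ being a surface. If $\dim M=n$, we only have to replace $2H$ with $nH$ in~\eqref{eqn:H} and $2\Lambda$ with $n\Lambda$ in~\eqref{eqn:three}, and take $K=4(n+1)\Lambda^3$. Thus the conclusions of Theorem~\ref{thm:main} hold over a compact oriented base of any dimension, provided that a global section exists.
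\end{remark}

\section{Compact stable surfaces}\label{sec:stability}

A compact orientable surface $\Sigma$ immersed in $\E$ with constant mean curvature is \emph{stable} if $-\int_\Sigma fLf\geq0$ for all $f\in\mathcal C^\infty(\Sigma)$, where $L$ is the operator in~\eqref{eqn:Jacobi}. As in~\cite{LM}, the starting point is that the angle function of such a surface vanishes either everywhere or nowhere. In the latter case, Lemma~\ref{lem:convex} takes the place of the sliding argument used there.

\begin{theorem}\label{thm:stable}
Let $\pi:\E\to M$ be a Killing submersion, and let $\psi:\Sigma\to\E$ be a stable immersion of a compact orientable surface with constant mean curvature $H$. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $M$ is compact, $\int_M\frac{\tau}{\mu}=0$, $H=0$, and $\pi\circ\psi$ is a finite covering. If the fibres have infinite length or $M$ is a sphere, then $\psi(\Sigma)$ is an entire minimal graph.
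\item The fibres are compact, $\Sigma$ is a torus, and $\psi(\Sigma)=\pi^{-1}(\Gamma)$ for some closed immersed curve $\Gamma\subset M$.
\end{enumerate}
In particular, no such immersion exists if neither $M$ nor the fibres are compact.
\end{theorem}

\begin{proof}
Suppose first that $\nu=\langle N,\xi\rangle$ is not identically zero. By~\eqref{eqn:Jacobi} and stability, $\nu$ is a first eigenfunction of $-L$, so it has no zeros. Then $p=\pi\circ\psi$ is a local diffeomorphism, hence a finite covering, and $M$ is compact. Pulling~\eqref{eqn:curvature} back by $\psi$ and applying Stokes' theorem, we get $\int_M\frac{\tau}{\mu}=0$. Since $\xi$ is Killing, $\diver_\Sigma\xi^\top=2H\nu$, and integration gives $H=0$. If $M$ is a sphere, then $p$ is a diffeomorphism and $\psi(\Sigma)$ is an entire graph.

If the fibres have infinite length, we identify $\E$ with $M\times\R$ and write $\psi=(p,h)$. After replacing $\Sigma$ with a finite cover, we may assume that $p$ is a regular covering. For any deck transformation $\gamma$, both $h$ and $h\circ\gamma$ solve the minimal graph equation on $\Sigma$ for the pullbacks of $g$, $\mu$ and $Z$. By Lemma~\ref{lem:convex} they differ by a constant, which is zero because they have the same maximum. Hence $h$ descends to $M$, and (i) holds.

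Suppose now that $\nu\equiv0$. Then $\xi$ induces a vector field without zeros on $\Sigma$, so $\Sigma$ is a torus. Its flow $\Phi_t$ satisfies $\psi\circ\Phi_t=\phi_t\circ\psi$, so the compact set $\psi(\Sigma)$ is a union of fibres, and $\ell>0$. Since $\psi\circ\Phi_\ell=\psi$ and $\psi$ is finite-to-one, all orbits of $\Phi$ are periodic. If $\Phi_t$ fixes a point, then $\psi\circ\Phi_t=\psi$, and the local injectivity of $\psi$ shows that the fixed set of $\Phi_t$ is open as well as closed, so $\Phi_t$ is the identity. Thus $\Phi$ defines a free circle action. The map $\pi\circ\psi$, which has rank one, descends to an immersion $\Gamma$ of the circle $\Sigma/\Phi$, and (ii) holds.
\end{proof}

In~\cite[Theorem~4.2]{LM}, the surface in case (i) is asserted to be an entire graph for any type of fibres. We conclude by showing that this can fail in the case left out above.

\begin{example}\label{ex:double}
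Let $M$ be a compact surface of positive genus and $\Sigma\to M$ a connected Riemannian double covering with deck involution $\sigma$. Let $\E$ be the quotient of the Riemannian product $\Sigma\times\R/\Z$ by $(x,t)\mapsto(\sigma(x),t+\frac12)$. The natural map $\E\to M$ is a Killing submersion with $\mu=1$ and $\tau=0$. The slice $\Sigma\times\{0\}$ embeds in $\E$ as a totally geodesic surface with $\Ric(N)=0$, so $L=\Delta_\Sigma$ and the surface is stable. It meets each fibre in exactly two points, so it is neither a graph nor a vertical cylinder.
\end{example}

\end{document}
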